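\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Torus bundles and rational homology circles]{A short proof of the classification of torus bundles that bound rational homology circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
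We give a short proof of Simone's theorem determining which orientable torus bundles over the circle bound smooth rational homology circles. In the hyperbolic case we apply Donaldson's theorem only to cyclic covers of large degree. For such covers, an irrationality argument in a real quadratic field dictates the shape of the lattice embedding, so no classification of embeddings is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In \cite{simoneconstruct}, Simone constructed rational homology circles bounded by two families of torus bundles over $S^1$, and in \cite{simone} he proved that no other orientable torus bundle bounds one. The second result is deduced from a classification of lattice embeddings that takes about thirty pages and builds in turn on Lisca's classifications \cite{lisca,liscasums}. The aim of this article is to prove both results by a short argument that uses none of these classifications.

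A \textit{rational homology circle}, or $\QQ S^1\times B^3$, is a compact, orientable, smooth 4-manifold $W$ with $H_*(W;\QQ)\cong H_*(S^1;\QQ)$. For $A\in GL(2,\ZZ)$, let $\TT_A$ be the mapping torus of $A$ acting on $\RR^2/\ZZ^2$. Conjugating $A$ in $GL(2,\ZZ)$ or inverting it does not change the diffeomorphism type of $\TT_A$. The orientable torus bundles are those with $\det A=1$. They are \textit{elliptic}, \textit{parabolic}, or \textit{hyperbolic} according as $|\tr A|$ is less than, equal to, or greater than 2, and \textit{positive} or \textit{negative} according to the sign of $\tr A$.

By a \textit{string} we always mean a sequence of integers $\ba=(a_1,\ldots,a_n)$ with $a_1\ge3$ and all $a_i\ge2$. We write $2^{[x]}$ for a run of $x$ entries equal to 2, and we set
\[
A(\ba)=T^{-a_1}S\cdots T^{-a_n}S,\qquad\text{where }T=\begin{bmatrix}1&1\\0&1\end{bmatrix}\text{ and }S=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
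\]

\begin{thm}[{Simone \cite[Theorem 1.1]{simone}}]\label{mainthm}
Let $Y$ be an orientable torus bundle over $S^1$. Then $Y$ is the boundary of a $\QQ S^1\times B^3$ precisely in the following two cases:
\begin{itemize}
\item $Y$ is negative parabolic;
\item $Y$ is a positive hyperbolic bundle $\TT_{A(\ba)}$ with
\[
\ba=(3+x_1,2^{[x_2]},\ldots,3+x_{2m+1},2^{[x_1]},3+x_2,2^{[x_3]},\ldots,3+x_{2m},2^{[x_{2m+1}]})
\]
for some $m\ge0$ and $x_1,\ldots,x_{2m+1}\ge0$.
\end{itemize}
\end{thm}

The difficult part is to rule out the other hyperbolic bundles. We will reduce it to a statement about integer matrices, for which we need some terminology.

\begin{definition}
Every string $\ba$ can be written uniquely as
\[
\ba=(3+x_1,2^{[x_2]},3+x_3,2^{[x_4]},\ldots,3+x_{2r-1},2^{[x_{2r}]}),\qquad x_s\ge0.
\]
We call $(x_1,\ldots,x_{2r})$ the \textit{code} of $\ba$ and read its indices modulo $2r$. The string is \textit{antipodal} if $r$ is odd and $x_{s+r}=x_s$ for all $s$. We write $\ba^p$ for the concatenation of $p$ copies of $\ba$, and we put
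\[
I(\ba)=\sum_{i=1}^n(a_i-3)=x_1-x_2+\cdots+x_{2r-1}-x_{2r}.
\]
\end{definition}

The antipodal strings are exactly the ones in Theorem \ref{mainthm}, with $r=2m+1$.

\begin{definition}
For a string $\ba$ of length $n\ge3$ and a sign $\eps=\pm1$, let $Q_\eps(\ba)$ be the symmetric $n\times n$ matrix with diagonal $(a_1,\ldots,a_n)$ whose only nonzero entries above the diagonal are $-1$ in the positions $(i,i+1)$ and $-\eps$ in the position $(1,n)$.
\end{definition}

This matrix is positive definite, since $a_1\ge 3$ and its quadratic form is
\[
\sum_{i=1}^n(a_i-2)y_i^2+\sum_{i=1}^{n-1}(y_i-y_{i+1})^2+(y_n-\eps y_1)^2.
\]

\begin{thm}\label{latticethm}
Let $\ba$ be a string with $I(\ba)\le0$ and let $\eps=\pm1$. Suppose that for infinitely many $p$ there is a square integer matrix $V$ with $Q_\eps(\ba^p)=VV^\top$. Then $\eps=1$ and $\ba$ is antipodal.
\end{thm}

The idea of the proof is to study the columns of $V$. If $Q=VV^\top$, then every column $z$ satisfies $z^\top Q^{-1}z=1$. As $p$ grows, the entries of $Q^{-1}$ approach explicit numbers in a real quadratic field. If $z\cdot z\le2$, or if $z$ consists of three consecutive entries $\pm1$, then every possible limit of $z^\top Q^{-1}z$ is irrational. Such columns therefore do not occur when $p$ is large. Counting now shows that $V$ is the boundary matrix of a polygon with one extra entry in each column, and these extra entries define the required half-turn symmetry of the code.

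\subsection{Connection to earlier work}
To our knowledge, the proof in \cite{simoneconstruct,simone} is the only previous proof of Theorem \ref{mainthm}. We keep several of its ideas: Donaldson's theorem for cyclic lattices, the reduction to $I(\ba)\le0$, cyclic covers of prime degree, and the computation that excludes $\eps=-1$ once each column has three entries. Comparing $I$ with the number of entries in the columns goes back to Lisca \cite{lisca}. In \cite{simone}, all embeddable cyclic lattices with $I\le0$ are listed first, and covers are used afterwards to shorten the list. Here we pass to a cover at the start. The contributions of this article are the irrationality argument of Section \ref{small} and the symmetry argument of Section \ref{symmetry}, which together replace the list.

Donaldson's theorem has also been applied to cyclic covers by Friedl, Hambleton, Melvin and Teichner \cite{fhmt}, and to branched covers of infinitely many prime degrees by Lee \cite{lee}, who determined the rationally slice double twist knots. Our fillings of hyperbolic bundles are twisted interval bundles, a device of Kawauchi \cite{kawauchi}. The construction in \cite{simoneconstruct} likewise rests on an orientation-reversing involution, which is found there by Kirby calculus.

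Simone's list yields a second result, on chain link surgeries that bound rational homology balls \cite[Theorem 1.7]{simone}; see also \cite{brejevssimone}. We neither use nor reprove that result.

\subsection{Organization}
Section \ref{obstructions} states the results that we quote and derives an obstruction from them. In Section \ref{tbundles} we prove Theorem \ref{mainthm}, assuming Theorem \ref{latticethm}. Sections \ref{small} and \ref{symmetry} contain the proof of Theorem \ref{latticethm}.

\section{Obstructions}\label{obstructions}

Beyond basic algebraic topology, we rely on Donaldson's theorem and on the classical description of torus bundles by plumbings. The former carries no hypothesis on the fundamental group.

\begin{thm}[Donaldson \cite{donaldson}]\label{donaldson}
Let $X$ be a closed, connected, oriented, smooth 4-manifold. If the intersection form on $H_2(X;\ZZ)/\mathrm{Tors}$ is negative definite, then it has matrix $-\Id$ in some basis.
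\end{thm}

\begin{prop}[{see \cite[Section 6]{neumann} and, for (a), \cite{kodaira}}]\label{plumbings}\hfill
\begin{enumerate}[(a)]
\item Each elliptic torus bundle is diffeomorphic to the boundary of the plumbing of $(-2)$-spheres along one of the affine Dynkin diagrams $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$.
\item Each parabolic matrix in $SL(2,\ZZ)$ is conjugate to $\pm T^k$ for some $k\in\ZZ$.
\item Each hyperbolic matrix in $SL(2,\ZZ)$ is conjugate to $\eps A(\ba)$ for some sign $\eps$ and string $\ba$.
\item If $\ba$ has length at least 3, then $\TT_{\eps A(\ba)}$ is diffeomorphic to the boundary of a cyclic plumbing of spheres with intersection matrix $-Q_\eps(\ba)$.
\end{enumerate}
\end{prop}

Regarding (a), recall that up to conjugation and inversion there are three elliptic matrices, of orders 3, 4 and 6. They are the monodromies of Kodaira's singular fibers $\mathrm{IV}^*$, $\mathrm{III}^*$ and $\mathrm{II}^*$. We need not keep track of orientations in Proposition \ref{plumbings}, because bounding a $\QQ S^1\times B^3$ does not depend on them.

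\begin{lem}\label{gluing}
Let $Y$ be a connected 3-manifold that bounds a rational homology circle $W$.
\begin{enumerate}[(a)]
\item The map $H_1(Y;\QQ)\to H_1(W;\QQ)$ is an isomorphism. In particular, $b_1(Y)=1$.
\item Suppose $Y$ also bounds a compact, connected, oriented, smooth 4-manifold $P$ whose intersection form is negative semidefinite of rank $k$. If $-Q$ is the intersection matrix of $k$ classes in $H_2(P;\ZZ)$, then $Q=VV^\top$ for some $k\times k$ integer matrix $V$.
\end{enumerate}
\end{lem}

\begin{proof}
By duality, $H_i(W,Y;\QQ)\cong H^{4-i}(W;\QQ)=0$ for $i=1,2$. This gives (a).

For (b), let $X=P\cup_YW$, oriented compatibly with $P$. By excision $H_2(X,P;\QQ)=0$, so $H_2(P;\QQ)\to H_2(X;\QQ)$ is onto. Hence the intersection form of $X$ is negative semidefinite of rank $k$. It is also nondegenerate, so it is negative definite and $b_2(X)=k$. Take as the rows of $V$ the coordinates of the given classes in a basis provided by Theorem \ref{donaldson}.
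\end{proof}

\section{Torus bundles bounding rational homology circles}\label{tbundles}

We now deduce Theorem \ref{mainthm} from Theorem \ref{latticethm}, treating elliptic, parabolic and hyperbolic bundles in turn. Both constructions below use the following consequence of the Wang sequence. If $f$ is a diffeomorphism of a compact connected manifold $F$ and $f_*$ does not have 1 as an eigenvalue on $H_i(F;\QQ)$ for any $i\ge1$, then the mapping torus of $f$ has the rational homology of $S^1$.

\begin{prop}\label{elliptic}
An elliptic torus bundle is never the boundary of a $\QQ S^1\times B^3$.
\end{prop}

\begin{proof}
The intersection form of the $\widetilde E_k$ plumbing is negative semidefinite of rank $k$, and $k$ of its spheres have intersection matrix $-E_k$, where $E_k$ is the Cartan matrix. If the boundary of this plumbing bounded a $\QQ S^1\times B^3$, then Lemma \ref{gluing} would give $E_k=VV^\top$ with $V$ a square integer matrix. This is impossible for $k=6,7$, since $\det E_6=3$ and $\det E_7=2$. For $k=8$, the matrix $V$ would be unimodular, and the even lattice $E_8$ would be isomorphic to the odd lattice $\ZZ^8$.
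\end{proof}

\begin{prop}\label{parabolic}
A parabolic torus bundle bounds a $\QQ S^1\times B^3$ exactly when it is negative.
\end{prop}

\begin{proof}
Since $T^k$ has 1 as an eigenvalue, $b_1(\TT_{T^k})\ge2$. Thus Lemma \ref{gluing}(a) rules out the positive bundles. The matrix $-T^k$ acts on $S^1\times S^1\subset\mathbb{C}^2$ by $(z,w)\mapsto(\bar z\bar w^k,\bar w)$. The same formula defines an orientation-preserving diffeomorphism of $D^2\times S^1$, which acts by $-1$ on $H_1$. Its mapping torus is a $\QQ S^1\times B^3$ with boundary $\TT_{-T^k}$.
\end{proof}

For hyperbolic bundles, we first express the monodromy in terms of the code. This is the usual passage from negative to ordinary continued fractions.

\begin{lem}\label{factor}
If $\ba$ has code $(x_1,\ldots,x_{2r})$, then $A(\ba)$ is conjugate in $GL(2,\ZZ)$ to
\[
B_{x_1}B_{x_2}\cdots B_{x_{2r}},\qquad\text{where }B_x=\begin{bmatrix}x+1&1\\1&0\end{bmatrix}.
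\]
In particular, $\tr A(\ba)\ge3$.
\end{lem}

\begin{proof}
A block $(3+x,2^{[y]})$ of $\ba$ contributes the factor $(T^{-1})^{x+1}(T^{-2}S)^{y+1}$ to $A(\ba)$. Conjugation by $\left[\begin{smallmatrix}1&1\\0&-1\end{smallmatrix}\right]$ takes $T^{-1}$ to $T$ and $T^{-2}S$ to $T^\top$. It therefore takes this factor to $T^{x+1}(T^\top)^{y+1}=B_xB_y$.
\end{proof}

\begin{prop}\label{construction}
If $\ba$ is antipodal, then $\TT_{A(\ba)}$ bounds a $\QQ S^1\times B^3$.
\end{prop}

\begin{proof}
By Lemma \ref{factor}, $A(\ba)$ is conjugate to $B^2$, where $B=B_{x_1}\cdots B_{x_r}$. Since $r$ is odd, $\det B=-1$, and since $B^2$ is hyperbolic, 1 is not an eigenvalue of $B$. Thus $\TT_B$ is a nonorientable 3-manifold with the rational homology of $S^1$, and its orientation double cover is $\TT_{B^2}$. The interval bundle over $\TT_B$ associated with this cover is orientable, retracts by deformation onto $\TT_B$, and has boundary $\TT_{B^2}\cong\TT_{A(\ba)}$.
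\end{proof}

\subsection{Cyclic covers and the proof of Theorem \ref{mainthm}}
The next lemma is essentially in \cite[Section 3.2]{simone}. We prove it with Milnor's exact sequence \cite{milnor}.

\begin{lem}\label{covers}
If $\TT_A$ bounds a $\QQ S^1\times B^3$, then so does $\TT_{A^p}$ for every sufficiently large prime $p$.
\end{lem}

\begin{proof}
Let $W$ be a rational homology circle with boundary $\TT_A$. Let $W_\infty$ and $W_p$ be the infinite cyclic and $p$-fold cyclic covers determined by a generator of $H^1(W;\ZZ)\cong\ZZ$. By Lemma \ref{gluing}(a), this generator restricts to $d$ times the class of the bundle projection $\TT_A\to S^1$, for some integer $d\ne0$. Hence $\partial W_p=\TT_{A^p}$ for every prime $p$ not dividing $d$.

Let $t$ generate the deck group of $W_\infty$. For each $p\ge1$ there is an exact sequence, with rational coefficients,
\[
\cdots\to H_i(W_\infty)\xrightarrow{\,t^p-1\,}H_i(W_\infty)\to H_i(W_p)\to H_{i-1}(W_\infty)\xrightarrow{\,t^p-1\,}\cdots,
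\]
and $t$ acts trivially on $H_0(W_\infty)=\QQ$. First take $p=1$. The map $H_1(W)\to H_0(W_\infty)$ is onto, hence an isomorphism, and so $t-1$ is onto on $H_i(W_\infty)$ for all $i\ge1$. These are finitely generated modules over the principal ideal domain $\QQ[t^{\pm1}]$, so they are all annihilated by some polynomial $\Delta$ with $\Delta(1)\ne0$.

Now let $p>1+\deg\Delta$ be prime. Since $(t^p-1)/(t-1)$ is irreducible, $t^p-1$ is coprime to $\Delta$ and acts invertibly on $H_i(W_\infty)$ for $i\ge1$. The sequence then shows that $W_p$ has the rational homology of $S^1$.
\end{proof}

Together with Propositions \ref{plumbings}(c), \ref{elliptic}, \ref{parabolic} and \ref{construction}, the following corollary proves Theorem \ref{mainthm}.

\begin{cor}\label{hyperbolic}
If $\TT_{\eps A(\ba)}$ bounds a $\QQ S^1\times B^3$, then $\eps=1$ and $\ba$ is antipodal.
\end{cor}

\begin{proof}
Let $(x_1,\ldots,x_{2r})$ be the code of $\ba$, and let $\bd$ be the string with code $(x_2,\ldots,x_{2r},x_1)$. By Lemma \ref{factor}, $A(\bd)$ and $A(\ba)$ are conjugate in $GL(2,\ZZ)$, so $\TT_{\eps A(\bd)}\cong\TT_{\eps A(\ba)}$. Moreover, $I(\bd)=-I(\ba)$, and $\bd$ is antipodal if and only if $\ba$ is. We may therefore assume that $I(\ba)\le0$.

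For odd $p$ we have $(\eps A(\ba))^p=\eps A(\ba^p)$. By Lemma \ref{covers}, $\TT_{\eps A(\ba^p)}$ bounds a $\QQ S^1\times B^3$ for all large primes $p$. For these $p$, Proposition \ref{plumbings}(d) and Lemma \ref{gluing}(b) give $Q_\eps(\ba^p)=VV^\top$ with $V$ a square integer matrix. Now apply Theorem \ref{latticethm}.
\end{proof}

\begin{remark}
Corollary \ref{hyperbolic} and the proof of Proposition \ref{construction} allow the hyperbolic case to be stated without strings: a hyperbolic bundle $\TT_A$ bounds a $\QQ S^1\times B^3$ if and only if $A$ is the square of an integer matrix of determinant $-1$.
\end{remark}

\section{Lattice Analysis I: Small vectors}\label{small}

Fix a string $\ba=(a_1,\ldots,a_n)$ and a sign $\eps$, and extend $(a_i)$ to a sequence of period $n$ indexed by $\ZZ$. We write $N=np$ and $Q=Q_\eps(\ba^p)$, and we always assume that $p\ge4$.

\begin{definition}
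A vector in $\ZZ^N$, or a sequence indexed by $\ZZ$, is \textit{small} if its entries lie in $\{0,\pm1\}$ and its support consists of one position, any two positions, or three consecutive positions. In $\ZZ^N$, positions are read modulo $N$.
\end{definition}

The goal of this section is the following result.

\begin{prop}\label{nosmall}
If $p$ is sufficiently large, then $z^\top Q^{-1}z\ne1$ for every small vector $z\in\ZZ^N$.
\end{prop}

We will compare $Q$ with the operator $L$ on sequences indexed by $\ZZ$ given by
\[
(Ly)_i=a_iy_i-y_{i-1}-y_{i+1}.
\]
Since $\det A(\ba)=1$ and $\tr A(\ba)\ge3$, the eigenvalues of $A(\ba)$ are $\lambda$ and $\lambda^{-1}$ for some quadratic irrational $\lambda>1$. Let $\xi\mapsto\xi'$ denote the nontrivial automorphism of $\QQ(\lambda)$, so that $\lambda'=\lambda^{-1}$. The sequence in the next lemma is familiar from Hirzebruch's resolution of cusp singularities \cite{hirzebruch}.

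\begin{lem}\label{solutions}
There is a sequence $(u_i)_{i\in\ZZ}$ in $\QQ(\lambda)$ with $Lu=0$ and $u_{i+n}=\lambda u_i$ such that $(u_i)$ is positive and strictly increasing, and $(u_i')$ is positive and strictly decreasing.
\end{lem}

\begin{proof}
The equation $(Ly)_i=0$ says that $T^{-a_i}S$ sends $(y_i,-y_{i+1})^\top$ to $(y_{i-1},-y_i)^\top$. Choose $(u_0,-u_1)^\top\in\QQ(\lambda)^2$ to be an eigenvector of $A(\ba)$ with eigenvalue $\lambda^{-1}$, and extend it to a solution of $Lu=0$. Then $u_{i+n}=\lambda u_i$ for all $i$, and no two consecutive terms of $u$ vanish.

Since $|u_{i-1}|+|u_{i+1}|\ge a_i|u_i|\ge2|u_i|$, the differences $|u_{i+1}|-|u_i|$ are nondecreasing. They tend to 0 as $i\to-\infty$, so they are nonnegative. If one of them were zero, all earlier ones would be zero, and then all earlier terms of $u$ would vanish. Thus $|u_i|$ is strictly increasing, and in particular never zero. The equation $a_iu_i=u_{i-1}+u_{i+1}$ now shows that $u_i$ has the same sign as $u_{i+1}$. Rescaling so that $u_0=1$ makes $u$ positive and strictly increasing.

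The conjugate sequence satisfies $Lu'=0$, $u'_{i+n}=\lambda^{-1}u'_i$ and $u_0'=1$. The same argument, with the direction reversed, shows that it is positive and strictly decreasing.
\end{proof}

The equations $Lu=Lu'=0$ imply that $\omega=u_{i+1}u_i'-u_iu_{i+1}'$ does not depend on $i$. We have $\omega>0$ by Lemma \ref{solutions}, and $\omega'=-\omega$. Define the Green's function of $L$ by the standard formula
\[
G(i,j)=G(j,i)=\frac{u_iu_j'}{\omega}\qquad\text{for }i\le j.
\]
Applying $L$ to the sequence $G(\,\cdot\,,j)$ gives 0 in every position $i\ne j$, and gives $(u_{j+1}u_j'-u_ju_{j+1}')/\omega=1$ in position $j$. Since $u_i\lambda^{-i/n}$ and $u_i'\lambda^{i/n}$ have period $n$, there is a constant $C$ such that
\begin{equation}\label{decay}
G(i+n,j+n)=G(i,j)\qquad\text{and}\qquad 0<G(i,j)\le C\lambda^{-|i-j|/n}
\end{equation}
for all $i,j$. For a finitely supported integer sequence $c$, put $g(c)=\sum_{i,j}c_ic_jG(i,j)$.

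\begin{lem}\label{gap}
There is a $\delta>0$ such that $|g(c)-1|\ge\delta$ for every small sequence $c$.
\end{lem}

\begin{proof}
We first show that $g(c)$ is irrational. For all $i,j$ we have $G(i,j)-G(i,j)'=(u_iu_j'+u_i'u_j)/\omega$, and hence
\[
g(c)-g(c)'=\frac{2\xi\xi'}{\omega},\qquad\text{where }\xi=\sum_ic_iu_i.
\]
So it suffices to check that $\xi\ne0$. As $u$ is positive and strictly increasing, $\xi$ could vanish only through a relation $u_{i+1}=u_i+u_{i-1}$. The conjugate of such a relation is impossible, because $u'$ is positive and decreasing.

Next, the numbers $G(i,i)+G(j,j)$ take only finitely many values. Each is a nonzero rational multiple of $1/\omega$, so none equals 1. If $c$ has support $\{i,j\}$ with $i\ne j$, then
\[
g(c)=G(i,i)+G(j,j)\pm2G(i,j).
\]
By \eqref{decay}, these values are bounded away from 1 once $|i-j|$ exceeds some constant. Up to translation by multiples of $n$, only finitely many small sequences remain. On them $g$ takes finitely many values, all irrational.
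\end{proof}

\begin{proof}[Proof of Proposition \ref{nosmall}]
Identify $\RR^N$ with the space of sequences $y$ satisfying $y_{i+N}=\eps y_i$. Then $Q$ acts as $L$, and the dot product is a sum over any set of representatives of $\ZZ/N$.

Let $z\in\ZZ^N$ be small. Choose representatives in $\ZZ$ for the positions in its support, at mutual distance at most $N/2$. Let $c$ be the small sequence that agrees with $z$ at these representatives and vanishes elsewhere, so that $z_i=\sum_{m\in\ZZ}\eps^mc_{i-mN}$. By \eqref{decay}, the series
\[
y_i=\sum_{m\in\ZZ}\eps^m\sum_jG(i,j+mN)\,c_j
\]
converges absolutely and satisfies $y_{i+N}=\eps y_i$. Also $Ly=z$, so $y=Q^{-1}z$. Therefore
\[
z^\top Q^{-1}z=\sum_ic_iy_i=g(c)+\sum_{m\ne0}\eps^m\sum_{i,j}c_ic_j\,G(i,j+mN).
\]
In every nonzero term of the last sum, $|i-j-mN|\ge|m|N/2$. By \eqref{decay}, that sum has absolute value at most $9C\sum_{m\ne0}\lambda^{-|m|p/2}$. This bound does not depend on $z$, and for large $p$ it is less than the constant $\delta$ of Lemma \ref{gap}.
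\end{proof}

\begin{example}
For $\ba=(3)$ we have $G(i,j)=\lambda^{-|i-j|}/\sqrt5$ with $\lambda=(3+\sqrt5)/2$. A single entry $\pm1$ has $g=1/\sqrt5$, and a pair of adjacent entries $-1,1$ has $g=1-1/\sqrt5$. The irrational parts cancel in the limit if we combine such a pair with a distant single entry. The columns found in the next section have this shape.
\end{example}

\section{Lattice Analysis II: The half-turn}\label{symmetry}

In this section we prove Theorem \ref{latticethm}. Assume that $I(\ba)\le0$, and choose $p\ge4$ for which Proposition \ref{nosmall} applies and $Q=VV^\top$ for some $N\times N$ integer matrix $V$. Let $v_1,\ldots,v_N$ be the rows of $V$. We regard $1,\ldots,N$ as the vertices of a polygon $\Gamma$ with edges $\{i,i+1\}$, read modulo $N$. A column of $V$ \textit{contains} an edge if it is nonzero at both endpoints of that edge.

\begin{lem}\label{columns}
Every column of $V$ has exactly three nonzero entries, each equal to $\pm1$. Each column contains exactly one edge, and each edge is contained in exactly one column. Moreover, $\eps=1$.
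\end{lem}

\begin{proof}
As $Q$ is invertible, so is $V$, and $V^\top Q^{-1}V=\Id$. Thus every column $z$ satisfies $z^\top Q^{-1}z=1$. By Proposition \ref{nosmall} no column is small, and in particular $z\cdot z\ge3$ for every column. On the other hand,
\[
\sum_z z\cdot z=\tr Q=3N+pI(\ba)\le3N.
\]
Hence $\tr Q=3N$ and $z\cdot z=3$ for every column, which is the first assertion.

The three nonzero entries of a column are not consecutive, so each of the $N$ columns contains at most one edge. Each of the $N$ edges is contained in at least one column, because $v_i\cdot v_{i+1}\ne0$. The second assertion follows.

For the last assertion we argue as in \cite[Lemma 7.2]{simone}. Every coordinate of $w=v_1+\cdots+v_N$ is odd, so $w\cdot w\equiv N\pmod8$. But $w\cdot w$ is the sum of the entries of $Q$, which is $3N-2(N-1)-2\eps=N+2-2\eps$. Therefore $\eps=1$.
\end{proof}

In the column that contains $\{i,i+1\}$, the entries in rows $i$ and $i+1$ have product $v_i\cdot v_{i+1}=-1$. Permuting and negating columns does not change $VV^\top$. So we may assume that this is the $i$th column, and that it has $-1$ in row $i$ and $1$ in row $i+1$. Then
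\[
V=D+K,
\]
where $D$ is the matrix of the boundary map $\partial\colon C_1(\Gamma)\to C_0(\Gamma)$, and each column of $K$ has a single nonzero entry $\pm1$, in a position where $D$ vanishes.

Regard the $k$th row of $K$ as a 1-chain $\gamma_k$ on $\Gamma$, and let $\Gamma_k$ be the union of the closed edges that occur in $\gamma_k$. Each edge of $\Gamma$ belongs to exactly one $\Gamma_k$, and $\Gamma_k$ omits the two edges at $k$. Since $v_k\cdot v_k=a_k$, the set $\Gamma_k$ has $a_k-2$ edges.

Call a vertex $k$ \textit{heavy} if $a_k\ge3$, that is, if $\Gamma_k$ is nonempty. A \textit{gap} is an arc of $\Gamma$ that runs from one heavy vertex to the next.

\begin{lem}\label{arcs}
The map $k\mapsto\Gamma_k$ is a bijection from the heavy vertices to the gaps. For heavy vertices $k$ and $l$, the vertex $l$ is an endpoint of $\Gamma_k$ if and only if $k$ is an endpoint of $\Gamma_l$.
\end{lem}

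\begin{proof}
The matrix $DD^\top$ has 2 on the diagonal, $-1$ in the positions given by adjacent vertices, and 0 elsewhere. The matrix $KK^\top$ is diagonal with entries $a_k-2$. Hence
\[
DD^\top+KK^\top=Q=(D+K)(D+K)^\top,
\]
and so $H=DK^\top$ is skew-symmetric. The entry $H_{lk}$ is the coefficient of the vertex $l$ in $\partial\gamma_k$.

A vertex lies on two edges, and each edge occurs in only one $\gamma_k$. So every row of $H$ has at most two nonzero entries, and by skew-symmetry so does every column. Let $k$ be heavy. The components of $\Gamma_k$ are arcs, and both endpoints of each component have nonzero coefficient in $\partial\gamma_k$. It follows that $\Gamma_k$ is a single arc and that $\partial\gamma_k$ is supported exactly on its endpoints. Thus, for all vertices $k$ and $l$,
\[
H_{lk}\ne0\iff k\text{ is heavy and }l\text{ is an endpoint of }\Gamma_k.
\]
The left side is symmetric in $k$ and $l$, which proves the second assertion. The same symmetry shows that every endpoint of an arc $\Gamma_k$ is heavy. It also shows that every heavy vertex $l$ is an endpoint of some $\Gamma_k$, since we may take $k$ to be an endpoint of $\Gamma_l$. So the arcs $\Gamma_k$ partition the edges of $\Gamma$, and their endpoints are exactly the heavy vertices. They are therefore the gaps, each occurring once.
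\end{proof}

\begin{proof}[Proof of Theorem \ref{latticethm}]
By Lemma \ref{columns}, $\eps=1$. Let $(x_1,\ldots,x_{2r})$ be the code of $\ba$. Then $\Gamma$ has $pr$ heavy vertices and $pr$ gaps. Starting at the vertex 1, label them alternately, in cyclic order, by $1,2,\ldots,2pr\in\ZZ/2pr$. An odd label $s$ then belongs to a vertex $k$ with $a_k-2=x_s+1$, and an even label $s$ belongs to a gap with $x_s+1$ edges. A heavy vertex is an endpoint of a gap exactly when their labels are adjacent.

Let $\sigma$ be the involution of $\ZZ/2pr$ that exchanges the labels of $k$ and $\Gamma_k$ for each heavy vertex $k$. It reverses parity, and $x_{\sigma(s)}=x_s$ because $\Gamma_k$ has $a_k-2$ edges. By Lemma \ref{arcs}, $\sigma$ takes adjacent labels to adjacent labels. Hence it is a reflection $s\mapsto h-s$ or a rotation $s\mapsto s+h$, with $h$ odd.

A reflection would exchange the adjacent labels $(h-1)/2$ and $(h+1)/2$. Some $k$ would then be an endpoint of $\Gamma_k$, which is impossible since $\Gamma_k$ omits the edges at $k$. So $\sigma$ is a rotation of order two, and $h\equiv pr\pmod{2pr}$. Thus $p$ and $r$ are odd, and $x_{s+pr}=x_s$ for all $s$. Since $pr\equiv r\pmod{2r}$, we conclude that $x_{s+r}=x_s$ for all $s$. That is, $\ba$ is antipodal.
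\end{proof}

\end{document}
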